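\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Isoperimetric surfaces with gyroid symmetry]{Isoperimetric surfaces with gyroid symmetry are spheres or gyroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every volume fraction, a least-area surface with the symmetries of the gyroid either consists of round spheres or is isotopic to the gyroid. As a consequence, embedded constant mean curvature gyroids exist for all volume fractions between $0.078$ and $0.922$.
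\end{abstract}

\maketitle

\section{Introduction}

In this paper, we solve the isoperimetric problem with the symmetries of the gyroid, up to isotopy and for all volumes. We first describe the setting and what is known.

Let $\Gamma$ be the space group $I4_132$. It consists of orientation-preserving isometries of $\R^3$ and contains the integer translations. The group $G=\Gamma/\Z^3$ has order $48$ and acts on the flat torus $T=\R^3/\Z^3$; see Appendix \ref{app:group}. The \textsl{isoperimetric profile} is the function
\[
I(v)=\inf\{\area(\partial\Omega):\Omega\subset T\text{ is $G$-invariant and }\vol(\Omega)=v\}.
\]
A region that attains the infimum is called \textsl{isoperimetric}. Such regions exist for every $v\in(0,1)$. Their boundaries are smooth embedded surfaces of constant mean curvature; see \cite{HPRR,Ros:2004}. Since $I(1-v)=I(v)$, it suffices to consider $v\le1/2$.

The \textsl{gyroid} is a $G$-invariant minimal surface discovered by A.~Schoen \cite{Schoen}. K.~Gro\ss e-Brauckmann and M.~Wohlgemuth \cite{GBW} have proven that it is embedded. It divides $T$ into two \textsl{labyrinths} of equal volume. Its Euler characteristic in $T$ is $-8$ and its area is $3.0914\ldots$; see \cite{Schoen,GK}. In particular,
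\begin{equation}\label{eq:B}
B:=I(1/2)<3.092\qquad\text{and}\qquad B^{3/2}<5.437.
\end{equation}
We say that a region is \textsl{gyroidal} if it is $G$-equivariantly isotopic to one of the two labyrinths. The boundary of such a region lifts to a connected triply periodic surface that has genus three modulo the translations in $\Gamma$.

Constant mean curvature surfaces of this type are a standard model for interfaces in block copolymers; cf.~\cite{GB}. Their existence for sufficiently small mean curvature has been shown in \cite{GBW} by perturbing the gyroid. Gro\ss e-Brauckmann \cite{GB} has followed this family numerically far from the minimal surface. Since $\Gamma$ contains no reflections, the conjugate Plateau construction is not available. To our knowledge, existence has not been proven outside of the perturbative range.

The isoperimetric problem for space groups has been studied by L.~Hauswirth, J.~P\'erez, P.~Romon, and A.~Ros \cite{HPRR} and by A.~Ros \cite{Ros:2004}. For the group at hand, Ros has shown that $B\ge3.00$. His estimate uses an \textsl{upper} bound for the Euler characteristic of non-spherical solutions. We prove the matching \textsl{lower} bound and identify the isotopy class.

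\begin{theorem}\label{thm:main}
There is $v_*\in(1/31,\,0.078)$ with the following property. Let $\Omega\subset T$ be an isoperimetric region of volume $v\in(0,1/2]$. If $v<v_*$, then $\Omega$ is the union of eight congruent round balls. If $v>v_*$, then $\Omega$ is gyroidal. If $v=v_*$, then $\Omega$ is of one of these two types.
\end{theorem}

\begin{corollary}
For every $v\in[0.078,\,0.922]$, there is an embedded $\Gamma$-invariant constant mean curvature surface in $\R^3$ that is equivariantly isotopic to the gyroid and encloses the volume fraction $v$. It has least area per period among all $\Gamma$-invariant surfaces that enclose this volume fraction.
\end{corollary}

We comment on the scope of Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item We do not prove that the gyroidal solution of a given volume is unique. In particular, we do not address the conjecture in \cite{Ros:2004} that the solution for $v=1/2$ is the minimal gyroid itself.
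\item An isoperimetric surface in our sense is only known to be stable for $G$-invariant variations. The genus bound of Ros \cite{Ros:2006} for stable surfaces in flat tori does not apply to it.
\item Surfaces of higher genus may win near a volume where the type of the solution changes. L.~Heller, S.~Heller, and M.~Traizet \cite{HHT} have found such an example for the hexagonal doubly periodic problem. By contrast, there are none in the cubic torus without imposed symmetry, as shown recently by OpenAI \cite{OpenAI} and by B.~Deng, J.~Li, and Y.~Liu \cite{DLL}, following work of E.~Milman \cite{Milman}.
\end{enumerate}

We prove Theorem \ref{thm:main} in Section \ref{sec:proof-main}. It rests on the following estimate, which we establish in Section \ref{sec:proof-euler}.

\begin{theorem}\label{thm:euler}
The boundary $\Sigma$ of every isoperimetric region satisfies $\chi(\Sigma)>-24$.
\end{theorem}

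Let us outline the proof of Theorem \ref{thm:euler}. We write $H$, $K$, and $\mathring h$ for the mean curvature, the Gauss curvature, and the trace-free second fundamental form of $\Sigma$. The unit sphere has $H=2$. The quantity
\begin{equation}\label{eq:mass}
m=(II')^2+64\pi I
\end{equation}
plays the role of the Hawking mass in the works of D.~Christodoulou and S.-T.~Yau \cite{CY} and of H.~Bray \cite{Bray}. It is constant along the surfaces parallel to the gyroid, and its monotonicity gives \textsl{lower} bounds for $I$. On the other hand, the surfaces parallel to $\Sigma$ give \textsl{upper} bounds for $I$. By the Gauss--Bonnet formula, these improve as $\chi(\Sigma)$ decreases.

The difficulty is that $K$ might concentrate on small necks, so that the parallel surfaces develop singularities before the gain is felt. To rule this out, we test the stability inequality with $|\mathring h|$ minus its mean. This gives the explicit estimate
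\begin{equation}\label{eq:reverse}
\area(\Sigma)\int_\Sigma|\mathring h|^4\le(3+\sqrt5)\Big(\int_\Sigma|\mathring h|^2\Big)^2;
\end{equation}
see Appendix \ref{app:variance}. The outer parallel surfaces now show that $H$ is large. The inner ones, compared with round spheres, show that $H$ is small. Near $v_*$, these two bounds are not quite incompatible when derived separately. We close the gap by estimating both sides at once and by using an explicit comparison region; see Appendix \ref{app:competitor}.

Every numerical statement below is the evaluation of an explicit elementary expression.

\section{Some properties of isoperimetric regions}\label{sec:profile}

The method of this section is due to C.~Bavard and P.~Pansu \cite{BP} and, in the periodic setting, to \cite{HPRR,Ros:2004}. Let $\tilde G$ be $G$ or a subgroup of index two, and let $\tilde I\le I$ be the profile for $\tilde G$-invariant regions. Let $\Omega$ be a $\tilde G$-isoperimetric region of volume $v\le1/2$ with boundary $\Sigma$. Then
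\begin{equation}\label{eq:stability}
\int_\Sigma|h|^2u^2\le\int_\Sigma|\nabla u|^2\qquad\text{for all $\tilde G$-invariant Lipschitz $u$ with }\int_\Sigma u=0,
\end{equation}
where $h$ is the second fundamental form. The surface parallel to $\Sigma$ at small distance $t$ has area $(1+Ht)\area(\Sigma)+2\pi\chi(\Sigma)t^2$. As a function $J$ of the enclosed volume, this area touches $\tilde I$ from above at $v$, where
\begin{equation}\label{eq:barrier}
J'=H,\qquad(J^2)''=\frac{8\pi\chi(\Sigma)}J,\qquad(J^{3/2})''=-\frac32J^{-3/2}\int_\Sigma|\mathring h|^2.
\end{equation}
It follows that the continuous functions $\tilde I^{3/2}$ and $\tilde I$ are concave and that $\tilde I'_+(v)\le H\le\tilde I'_-(v)$. In particular, $H\ge0$ if $v<1/2$. If $v=1/2$, we arrange that $H\ge0$ by passing to the complement.

\begin{lemma}\label{lem:types}
The components of $\Omega$ are handlebodies that are permuted transitively by $\tilde G$. One of the following holds.
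\begin{enumerate}[(a)]
\item $\Omega$ is the union of at least $|\tilde G|/6$ congruent round balls.
\item $\Sigma$ consists of tori and $H\area(\Sigma)\ge6\pi$. If $\tilde G=G$, then $H\area(\Sigma)\ge12\pi$.
\item $\chi(\Sigma)\le-8$.
\end{enumerate}
If $\tilde G=G$, then $\chi(\Sigma)$ is a multiple of $8$.
\end{lemma}

\begin{proof}
Since $\tilde G$ preserves no direction, $\Sigma$ is not totally geodesic. Using locally constant functions in \eqref{eq:stability}, we see that $\tilde G$ acts transitively on the components of $\Sigma$. Theorem \ref{thm:MSY} now gives the first assertion.

The quotient $\Sigma/\tilde G$ is an orientable surface of genus $\gamma$ with $n_2$ cone points of order two and $n_3$ cone points of order three. Thus
\begin{equation}\label{eq:RH}
\chi(\Sigma)=\frac{|\tilde G|}6\,(12-12\gamma-3n_2-4n_3).
\end{equation}
This gives the last assertion. Suppose that $\chi(\Sigma)=-4$. Then $|\tilde G|=24$, and the stabilizer of a component of $\Omega$ of genus $g$ has order $12(g-1)$. By Theorem \ref{thm:MMZ}, some point has stabilizer $D_2$ in $\tilde G$. This is impossible by Appendix \ref{app:group}. Hence $\chi(\Sigma)<0$ implies (c).

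If $\chi(\Sigma)>0$, then the components of $\Omega$ are round balls by Hopf's theorem. Since point stabilizers have order at most six, (a) holds.

Let $\chi(\Sigma)=0$. By Alexandrov's theorem, a component of $\Sigma$ does not lift to a closed surface in $\R^3$. Since it bounds a solid torus, it lifts to an embedded annulus with a period $z\in\Z^3\setminus\{0\}$. The annulus lies in a solid cylinder, so $H>0$ by the maximum principle. By \cite{KKS}, it is a Delaunay surface. Let $r$ be the radius of its profile curve and $\theta\in(-\pi/2,\pi/2)$ the angle with the axis, so that $r'=\sin\theta$. Over one period,
\[
\int H=2\pi\int(\cos\theta-r\theta')\,ds=2\pi\int(\cos\theta+\theta\sin\theta)\,ds\ge2\pi|z|.
\]
The axes of the components have at least three directions, so $H\area(\Sigma)\ge6\pi$. Now let $\tilde G=G$. If the translation by $(1/2,1/2,1/2)$ moves the components, then there are at least six of them. If it preserves them, then $z$ is parallel to a vector in $(1/2+\Z)^3$, so that $|z|\ge\sqrt3$ and there are at least four directions. Either way, $H\area(\Sigma)\ge12\pi$.
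\end{proof}

\begin{lemma}\label{lem:monotone}
The function $(\tilde I\tilde I'_+)^2+64\pi\tilde I$ is non-increasing on every open subinterval of $(0,1/2)$ on which all $\tilde G$-isoperimetric regions are of type (c).
\end{lemma}

\begin{proof}
By \eqref{eq:barrier}, $(\tilde I^2)''\le-64\pi/\tilde I$ in the barrier sense and hence in the sense of distributions. We multiply by $(\tilde I^2)'\ge0$ and integrate.
\end{proof}

We now specialize to $\tilde G=G$. Comparison with eight small balls and the concavity of $I^{3/2}$ give
\begin{equation}\label{eq:balls}
I(v)^{3/2}\le12\sqrt{2\pi}\,v\qquad\text{and}\qquad H^2\area(\Sigma)\le128\pi.
\end{equation}
Since $128\pi B<(12\pi)^2$, type (b) does not occur. Let $v_*$ be the largest $v\in[0,1/2]$ for which equality holds in the first estimate of \eqref{eq:balls}. By \eqref{eq:B}, $v_*<1/2$. A solution of type (a) consists of exactly eight balls and has volume at most $v_*$. Conversely, $I^{3/2}$ is linear on $[0,v_*]$, so all solutions with $v<v_*$ are of type (a) by \eqref{eq:barrier}. In particular, the quantity \eqref{eq:mass} is non-increasing on $(v_*,1/2)$, where
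\begin{equation}\label{eq:slope}
(II')^2\ge64\pi(B-I).
\end{equation}

Given an isoperimetric region with $v\in[v_*,1/2]$ and $A=\area(\Sigma)$, we define the scale-invariant quantities
\[
\omega=vA^{-3/2},\qquad P=\sqrt{B/A-1},\qquad Q=H\sqrt{A/(64\pi)}.
\]
By \eqref{eq:balls},
\begin{equation}\label{eq:omega}
\omega\ge\frac1{12\sqrt{2\pi}}>0.033245\qquad\text{and}\qquad0\le Q\le\sqrt2.
\end{equation}
Let
\[
\varphi(x)=2x+\frac43x^3,\qquad F(x)=\frac{5\sqrt6}9(1+x^2)^{3/2}-\varphi(x),
\]
and, for $0\le\alpha\le1$,
\[
\Psi_Q(\alpha)=\frac1{8\sqrt\pi}\int_0^\alpha\frac{x\,dx}{\sqrt{\min\{2x,\,1+Q^2-x\}}}.
\]
The function $\Psi_Q(\alpha)$ is non-increasing in $Q$ and is increasing and convex in $\alpha$. It equals $\alpha^{3/2}/(12\sqrt{2\pi})$ if $3\alpha\le1+Q^2$. Moreover, $8\sqrt\pi\,\Psi_Q(1)=F(Q)$, so that $F$ decreases on $[0,\sqrt2]$. It is convex there because $1+2x^2\ge2x\sqrt{1+x^2}$.

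\begin{lemma}\label{lem:volume}
For every $w\in[0,v]$, we have
\begin{equation}\label{eq:left}
w\le A^{3/2}\,\Psi_Q(I(w)/A).
\end{equation}
Moreover,
\begin{gather}
\frac12A^{-3/2}\le\omega+\frac{\varphi(P)}{8\sqrt\pi},\label{eq:right}\\
F(P)-F(Q)\le0.057\,(1+P^2)^{3/2}.\label{eq:PQ}
\end{gather}
Finally, $B>3$ and $v_*>1/31$.
\end{lemma}

\begin{proof}
On $(0,v_*)$, we have $(II')^2=128\pi I$. On $(v_*,v)$, monotonicity and $I'_-(v)\ge H$ give $(II')^2+64\pi I\ge64\pi A(1+Q^2)$. Integrating $dw=I\,dI/(II')$, we obtain \eqref{eq:left}. In the same way, \eqref{eq:slope} gives \eqref{eq:right}. By \eqref{eq:B}, \eqref{eq:right}, and \eqref{eq:left} with $w=v$,
\[
F(Q)+\varphi(P)\ge4\sqrt\pi A^{-3/2}\ge1.3039\,(1+P^2)^{3/2}.
\]
Since $5\sqrt6/9<1.3609$, this implies \eqref{eq:PQ}.

For $w=v=1/2$, \eqref{eq:left} gives $4\sqrt\pi\le F(0)B^{3/2}$ and hence $B>3$. By \eqref{eq:balls} and \eqref{eq:slope}, $I\ge B/3>1$ on $(v_*,1/2)$. It follows that $12\sqrt{2\pi}\,v_*>1$.
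\end{proof}

\begin{lemma}\label{lem:subgroup}
Let $\tilde G$ have index two and let $w\le1/2$. If $\tilde I(w)\le1.46$, then $\tilde I(w)^{3/2}\ge12\sqrt\pi\,w$. If $\tilde I(w)\le1.9$, then $\tilde I(w)^{3/2}\ge6\sqrt{2\pi}\,w$.
\end{lemma}

\begin{proof}
Let $\tilde B=\tilde I(1/2)\le B$. At a volume where a solution of type (a) or (b) exists, we have $(\tilde I\tilde I'_-)^2\ge\min\{64\pi\tilde I,36\pi^2\}$. By concavity, this also holds at the infimum of any set of such volumes that is bounded away from zero. We apply Lemma \ref{lem:monotone} between a given volume and the infimum of the larger volumes of this kind, or $1/2$ if there are none. Since $32\pi\tilde B<36\pi^2$, we obtain
\[
(\tilde I\tilde I')^2\ge64\pi\min\{\tilde I,\tilde B-\tilde I\}
\]
almost everywhere in $(0,1/2)$. Integration gives $\tilde B^{3/2}\ge2\sqrt{2\pi}$, so that $\tilde B>2.92$. Thus the minimum equals $\tilde I$ where $\tilde I\le1.46$ and is at least $\tilde I/2$ where $\tilde I\le1.9$. The assertions follow from another integration.
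\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Let $v_*$ be as in Section \ref{sec:profile}. We have seen that $v_*>1/31$. By Lemma \ref{lem:competitor}, $v_*<0.078$. It remains to show that an isoperimetric region $\Omega$ of type (c) is gyroidal. Let $v\ge v_*$ be its volume and $A$ the area of its boundary $\Sigma$. By Theorem \ref{thm:euler} and Lemma \ref{lem:types}, $\chi(\Sigma)\in\{-8,-16\}$.

Assume that $\chi(\Sigma)=-16$. By \eqref{eq:RH}, $\Sigma/G$ is a sphere with cone points of orders $2,2,3,3$. The stabilizer of a component of $\Omega$ is therefore generated by one involution and two elements of order three. Since $G$ has three subgroups of index two, there is a non-trivial homomorphism $G\to\Z/2$ that vanishes on this involution. Its kernel $\tilde G$ contains the stabilizer. It follows that $\Omega$ is the disjoint union of two congruent $\tilde G$-invariant regions. Let $\Omega_1$ be one of them.

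We have $\tilde I(v/2)\le A/2<1.546$. By Lemma \ref{lem:subgroup}, $v<0.256$. On the other hand, \eqref{eq:right} reads
\[
\frac12-v\le\frac{(2B+A)\sqrt{B-A}}{12\sqrt\pi},
\]
and the right-hand side is less than $0.2$ if $A\ge2.9$. Thus $A/2<1.45$. By Lemma \ref{lem:subgroup} again, $\area^{3/2}\ge12\sqrt\pi\vol$ holds for $\Omega_1$ and for the nearby parallel regions. Along this family, $\area^{3/2}$ is strictly concave in the volume; see \eqref{eq:barrier}. The inequality is therefore strict for $\Omega_1$. This gives $A^{3/2}>12\sqrt{2\pi}\,v$, contrary to \eqref{eq:balls}.

Hence $\chi(\Sigma)=-8$. The stabilizer of a component of $\Omega$ of genus $g$ has order $12(g-1)$. By Theorem \ref{thm:MMZ}, $\Omega$ is an equivariant regular neighborhood of the orbit of an arc. The ends of this arc have stabilizers $D_3$ and $D_2$, and its interior points have stabilizer $C_2$. We use the notation of Appendix \ref{app:group}. Replacing $\Omega$ by $-\Omega$ if necessary, we may assume that the arc is $[p,q]$ or $[p,q']$. In the first case, $\Omega$ is gyroidal.

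In the second case, consider the homothety $\sigma(x)=p-3(x-p)$. It conjugates $\Gamma_p$ to itself and $\Gamma_q$ to $\Gamma_{q'}$. Let $\Omega_0\subset\R^3$ be the component of the lift of $\Omega$ that contains $p$. Its stabilizer is
\[
\langle\Gamma_p,\Gamma_{q'}\rangle=\sigma\langle\Gamma_p,\Gamma_q\rangle\sigma^{-1}=\sigma\Gamma\sigma^{-1}.
\]
Thus $\sigma^{-1}(\Omega_0)$ descends to a $G$-invariant region in $T$ of volume $v/27$ and boundary area $A/9$. This region is not a union of balls, and $v/27<v_*$. It follows that $(A/9)^{3/2}>12\sqrt{2\pi}\,v/27$. This contradicts \eqref{eq:balls}, and Theorem \ref{thm:main} follows.

\section{Proof of Theorem \ref{thm:euler}}\label{sec:proof-euler}

Suppose that $\Omega$ is an isoperimetric region with $\chi(\Sigma)\le-24$. We may assume that $v\le1/2$ and $H\ge0$. Let $A,\omega,P,Q$ be as in Section \ref{sec:profile}.

In this section, curvatures and integrals on $\Sigma$ refer to the metric \textsl{rescaled so that $\Sigma$ has area one}. Let $\eta=H/2$ and $\kappa=|\mathring h|/\sqrt2$. Then
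\[
H=8\sqrt\pi\,Q,\qquad K=\eta^2-\kappa^2,\qquad\int_\Sigma\kappa^2=\eta^2-2\pi\chi(\Sigma)\ge48\pi+\eta^2.
\]
Let $V(t)$ be the volume, in the original metric, of the set of points whose signed distance from $\Omega$ is less than $t\sqrt A$. Define
\[
a(t)=\int_\Sigma(1+Ht+Kt^2)_+=\int_\Sigma\big((1+\eta t)^2-\kappa^2t^2\big)_+.
\]
Every point of $T$ is reached from $\Sigma$ by a minimizing normal segment. Along such a segment, the Jacobian $1+Ht+Kt^2$ of the normal exponential map is non-negative. As in \cite{HK}, the area formula gives
\begin{equation}\label{eq:HK}
I(V(t))\le A\,a(t)\qquad\text{and}\qquad|V(t)-v|\le A^{3/2}\Big|\int_0^ta\Big|.
\end{equation}

\begin{lemma}[Inner comparison]\label{lem:inner}
Let $\tau>0$ be such that $H\tau\le1$ and $a(-\tau)\le\alpha\le1$. Then
\[
\omega\le\int_0^\tau a(-t)\,dt+\Psi_Q(\alpha)\le\tau\Big(\frac23-\frac{H\tau}6+\frac\alpha3\Big)+\Psi_Q(\alpha).
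\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{eq:HK} and from \eqref{eq:left} with $w=V(-\tau)$. For the second, note that, for $\theta\in[0,1]$,
\[
1-H\tau\theta+K\tau^2\theta^2=(1-\theta)(1+\theta-H\tau\theta)+\theta^2(1-H\tau+K\tau^2).
\]
The first term on the right is non-negative. We take positive parts and integrate.
\end{proof}

\begin{lemma}[Outer comparison]\label{lem:outer}
If $0\le t\le P/(4\sqrt\pi)$ and $V(t)\le1/2$, then
\[
a(t)\ge1+8\sqrt\pi\,Pt-16\pi t^2.
\]
\end{lemma}

\begin{proof}
By the coarea formula, $V'\ge\sqrt A\,I(V)$ almost everywhere. By \eqref{eq:slope}, the function $f=I(V)/A$ satisfies $f'\ge8\sqrt\pi\,(1+P^2-f)^{1/2}$ on $[0,t]$, and $f(0)=1$. Thus $1+P^2-f(t)\le(P-4\sqrt\pi\,t)^2$. Since $a\ge f$, the assertion follows.
\end{proof}

We first treat the cases where $H$ is small or large. We use the elementary inequality
\begin{equation}\label{eq:hinge}
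(x-y)_+\le\frac{x^2}{4y}\qquad(y>0).
\end{equation}

\begin{lemma}\label{lem:small}
We have $Q>1/\sqrt2$ and $P>0.55$.
\end{lemma}

\begin{proof}
Recall that $F$ is convex and decreasing. We compute that
\begin{align*}
F(0.388)-F(0.48)&>0.075>0.057\,(1+0.388^2)^{3/2},\\
F(0.55)-F(0.707)&>0.086>0.057\,(1+0.55^2)^{3/2}.
\end{align*}
In view of \eqref{eq:PQ},
\begin{equation}\label{eq:gap}
Q<P+0.092\ \text{ if }P\le0.388,\qquad Q<P+0.157\ \text{ if }P\le0.55.
\end{equation}
It therefore suffices to show that $Q>1/\sqrt2$. Suppose not. Then $\eta<48\pi/28$ and hence
\[
\frac{48\pi+\eta^2}{28+\eta}\le\frac{48\pi}{28}.
\]
Let $x=\lambda\kappa^2$, where $\lambda\in(0,1]$ is such that $\int_\Sigma x=48\pi+\eta^2$. For $0<t\le1/28$, we have
\[
\big((1+\eta t)^2-\kappa^2t^2\big)_+\le(1+\eta t)^2-xt^2+t^2\big(x-(28+\eta)^2\big)_+.
\]
Using \eqref{eq:hinge} and \eqref{eq:reverse}, we obtain
\begin{equation}\label{eq:quadratic}
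a(t)\le1+Ht-48\pi t^2+\frac{3+\sqrt5}4\Big(\frac{48\pi}{28}\Big)^2t^2\le1+Ht-112.8\,t^2.
\end{equation}

Assume first that $Q\le0.28$. Let $\alpha=1+H/28-112.8/784$ and note that $0.856<\alpha<1$. By \eqref{eq:HK}, $I(V(1/28))\le A\alpha<I(v)$. Since $I$ is concave and symmetric, $1-V(1/28)<v$. Applying \eqref{eq:left} to $v$ and to $1-V(1/28)$, we find
\[
A^{-3/2}\le\Psi_Q(1)+\int_0^{1/28}a+\Psi_Q(\alpha).
\]
By \eqref{eq:quadratic}, $8\sqrt\pi\int_0^{1/28}a\le0.519$. Moreover, $1+Q^2-\alpha\ge(0.379-0.668\,Q)^2$, so that
\[
8\sqrt\pi\,\big(\Psi_Q(1)-\Psi_Q(\alpha)\big)\ge1.712\,\big(\sqrt{1+Q^2-\alpha}-Q\big)\ge1.712\,(0.379-1.668\,Q).
\]
Together with \eqref{eq:B}, this gives
\[
2.607\le2F(Q)+0.519-1.712\,(0.379-1.668\,Q).
\]
The right-hand side is convex in $Q$. It is less than $2.592$ at $Q=0$ and less than $2.54$ at $Q=0.28$. This is a contradiction.

Hence $0.28<Q\le1/\sqrt2$. Suppose that $Q\ge1.49P$. Then $Q-P>0.092$ and $P<0.55$. If $P>0.388$, we even have $Q-P>0.157$. This is incompatible with \eqref{eq:gap}. Thus $Q<1.49P$. By \eqref{eq:quadratic},
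\[
a(t)\le1+\frac{64\pi Q^2}{451.2}<1+P^2=\frac BA\qquad\text{for }0\le t\le1/28.
\]
By \eqref{eq:HK}, $V(t)<1/2$ in this range. It follows that $P/(4\sqrt\pi)>1/28$, since otherwise Lemma \ref{lem:outer} gives $a(P/(4\sqrt\pi))\ge1+P^2$. We may therefore combine Lemma \ref{lem:outer} with \eqref{eq:quadratic} at $t=1/28$ to obtain
\[
Q-P\ge\frac{112.8-16\pi}{28\cdot8\sqrt\pi}>0.1575.
\]
In particular, $P<0.55$. This contradicts \eqref{eq:gap} once more.
\end{proof}

\begin{lemma}\label{lem:large}
We have $H<15.68$.
\end{lemma}

\begin{proof}
Suppose that $\eta\ge7.84$. Recall from \eqref{eq:omega} that $H\le8\sqrt{2\pi}<38$. Let $z=(1-7.84/38)^2$. Let $x=\lambda\kappa^2/38^2$, where $\lambda\in(0,1]$ is such that $x$ has mean $\bar x=(48\pi+7.84^2)/38^2$. By \eqref{eq:hinge} and \eqref{eq:reverse},
\[
a(-1/38)\le\int_\Sigma(z-x)_+\le z-\bar x+\frac{(3+\sqrt5)\,\bar x^2}{4z}<0.528.
\]
Since $1+Q^2>3\cdot0.528$, Lemma \ref{lem:inner} gives
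\[
\omega\le\frac1{38}\Big(\frac23-\frac{15.68}{228}+\frac{0.528}3\Big)+\frac{0.528^{3/2}}{12\sqrt{2\pi}}<0.0332.
\]
This contradicts \eqref{eq:omega}.
\end{proof}

In the remaining range, we bound a combination of $\omega$ and $P$ from both sides. The lower bound comes from our comparison regions.

\begin{lemma}\label{lem:lower}
We have
\[
28\,\omega+\frac{10\sqrt\pi}{28}P>1.471.
\]
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Theta$. Let $P\le0.67$. By \eqref{eq:B} and \eqref{eq:right},
\[
\Theta\ge28\Big(\frac{(1+P^2)^{3/2}}{10.874}-\frac{\varphi(P)}{8\sqrt\pi}\Big)+\frac{10\sqrt\pi}{28}P.
\]
The derivative of the right-hand side is at most $28\,(0.3323P-0.141-0.282P^2)+0.634<0$. Its value at $P=0.67$ exceeds $1.476$.

Let $0.67\le P\le0.856$. Then $A^{3/2}<3.12$. Thus $A^{3/2}\le0.786+20v$, trivially if $v\ge1/8$ and by Lemma \ref{lem:competitor} otherwise. Dividing by $A^{3/2}$ and using \eqref{eq:right}, we obtain $1\le21.572\,\omega+0.11087\,\varphi(P)$. Hence
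\[
\Theta\ge\frac{28}{21.572}\big(1-0.11087\,\varphi(P)\big)+\frac{10\sqrt\pi}{28}P.
\]
The right-hand side is concave. It exceeds $1.4715$ at $P=0.67$ and $1.473$ at $P=0.856$.

Finally, if $P\ge0.856$, then $\Theta>1.472$ by \eqref{eq:omega}.
\end{proof}

Let $b=H/28$. By Lemmas \ref{lem:small} and \ref{lem:large}, $5/14\le b\le0.56$. We define a function $y\le-K/784$ on $\Sigma$ as follows. If $\chi(\Sigma)=-24$, let $y=-K/784$. If $\chi(\Sigma)\le-32$, let $y=(\lambda\kappa^2-\eta^2)/784$, where $\lambda\in(0,1]$ is such that $\int_\Sigma\lambda\kappa^2=64\pi+\eta^2$. By Proposition \ref{prop:variance} and since $\eta=14b$, the function $y$ has mean $\bar y$ and variance at most $s(b)$, where, respectively,
\begin{align*}
\bar y&=\frac{48\pi}{784},&s(b)&=\frac{(48\pi+196b^2)(4.24\cdot48\pi+0.9\cdot196b^2)}{784^2},\\
\bar y&=\frac{64\pi}{784},&s(b)&=\frac{4.24\,(64\pi+196b^2)^2}{784^2}.
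\end{align*}
In both cases, $s$ is convex. We record its values at the endpoints. The last column is explained below.
\[
\begin{array}{c|c|c|c|c}
\chi(\Sigma)&\bar y&b&s(b)<&U<\\ \hline
-24&0.19234\ldots&5/14&0.1894&2.7779\\
-24&0.19234\ldots&0.56&0.2400&2.7745\\
\le-32&0.25645\ldots&5/14&0.3526&2.7309\\
\le-32&0.25645\ldots&0.56&0.4755&2.7729
\end{array}
\]
Consider the function
\[
\Phi_b(y)=\int_0^1(1-b\theta-y\theta^2)_+\,d\theta+0.95\,(1-b-y)_++1.25\,(1+b-y)_+.
\]

\begin{lemma}\label{lem:joint-lower}
We have $\int_\Sigma\Phi_b(y)>2.78$.
\end{lemma}

\begin{proof}
Let $\alpha=\int_\Sigma(1-b-y)_+$ and note that $\alpha\ge a(-1/28)$. We claim that $0.36\le\alpha\le0.55$. With $j=1-b-\bar y$, the Cauchy--Schwarz inequality gives $2\alpha\le j+\sqrt{j^2+s(b)}$. Thus $\alpha\le0.55$ provided that
\[
s(b)\le2.2\,(b+\bar y-0.45).
\]
This holds at the endpoints by the table, and in between by convexity. If $\alpha<0.36$, then Lemma \ref{lem:inner} gives
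\[
28\,\omega\le\frac23-\frac5{84}+0.12+\frac{28\cdot0.216}{12\sqrt{2\pi}}<0.929,
\]
contrary to \eqref{eq:omega}. This proves the claim.

Next, $28\,\Psi_{1/\sqrt2}(0.36)<0.2011$ and $28\,\Psi_{1/\sqrt2}(0.55)<0.3817$. Since $Q>1/\sqrt2$, convexity gives $28\,\Psi_Q(\alpha)\le0.95\,\alpha-0.14$. By the first estimate of Lemma \ref{lem:inner},
\begin{equation}\label{eq:joint-in}
28\,\omega+0.14\le\int_\Sigma\int_0^1(1-b\theta-y\theta^2)_+\,d\theta+0.95\int_\Sigma(1-b-y)_+.
\end{equation}

By Lemma \ref{lem:small}, $P/(4\sqrt\pi)>1/28$, $A^{3/2}<3.66$, and $\omega\le\Psi_Q(1)<0.044$. Using also \eqref{eq:HK} and $\eta<7.84$, we see that $V(1/28)\le3.66\,(0.044+1.28^2/28)<1/2$. Lemma \ref{lem:outer} now gives
\begin{equation}\label{eq:joint-out}
1+\frac{8\sqrt\pi}{28}P-\frac{16\pi}{784}\le a(1/28)\le\int_\Sigma(1+b-y)_+.
\end{equation}
We add $1.25$ times \eqref{eq:joint-out} to \eqref{eq:joint-in} and use Lemma \ref{lem:lower}. This gives
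\[
\int_\Sigma\Phi_b(y)>1.471+0.14+1.25\Big(1-\frac{16\pi}{784}\Big)>2.78.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:majorant}
Let $(b,d)=(5/14,\,0.003)$ or $(b,d)=(0.56,\,0.03)$. For all $y\in\R$,
\[
\Phi_b(y)\le3.2-0.2\,b-\frac{38}{15}\,y+0.6\,(y+d)^2.
\]
\end{lemma}

\begin{proof}
We have
\[
\Phi_b(y)-\Big(3.2-0.2\,b-\frac{38}{15}\,y\Big)=e(y)+0.95\,(y-1+b)_++1.25\,(y-1-b)_+,
\]
where $e(y)=\int_0^1(y\theta^2+b\theta-1)_+\,d\theta$. The function $e$ is convex, vanishes for $y\le1-b$, and has slope at most $1/3$. Moreover,
\[
e(1+b)=\frac{1+b}3+\frac b2-1+\frac1{2(1+b)}+\frac1{6(1+b)^2}\le2b\sigma,
\]
where $\sigma=0.126$ in the first case and $\sigma=0.169$ in the second. It follows that
\[
e(y)\le\sigma\,(y-1+b)_++(1/3-\sigma)(y-1-b)_+.
\]
The difference above is therefore at most
\[
\max\Big\{0,\ (0.95+\sigma)(y-1+b),\ \frac{38}{15}(y-y_1)\Big\},\qquad\text{where }y_1=1+b-\frac{15}{19}\,b\,(0.95+\sigma).
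\]
We have $y_1>1.0537$ in the first case and $y_1>1.0652$ in the second. In both cases,
\[
0.95+\sigma\le2.4\,(1-b+d)\qquad\text{and}\qquad\frac{38}{15}\le2.4\,(y_1+d).
\]
The assertion now follows from \eqref{eq:hinge}.
\end{proof}

For fixed $y$, the function $\Phi_b(y)$ is convex in $b$. It is thus bounded by the linear interpolation in $b$ of the two quadratic polynomials from Lemma \ref{lem:majorant}. These have the same leading coefficient. We integrate over $\Sigma$ and use the convexity of $s$. It follows that $\int_\Sigma\Phi_b(y)$ is at most the larger of the values of
\[
U=3.2-0.2\,b-\frac{38}{15}\,\bar y+0.6\,\big(s(b)+(\bar y+d)^2\big)
\]
at the two pairs $(b,d)$ of Lemma \ref{lem:majorant}. By the table, these values are less than $2.778$. This contradicts Lemma \ref{lem:joint-lower} and proves Theorem \ref{thm:euler}.

\appendix

\section{The group of the gyroid and actions on handlebodies}\label{app:group}

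We recall some facts about $\Gamma=I4_132$ from \cite[No.~214]{ITA}. We write $C_n$ and $D_n$ for the cyclic group of order $n$ and the dihedral group of order $2n$. Let
\[
p=\tfrac18(1,1,1),\qquad q=\tfrac18(1,0,2),\qquad q'=p-3(q-p).
\]
\begin{enumerate}[(i)]
\item The linear parts of $\Gamma$ form the rotation group of the cube. The translations in $\Gamma$ are generated by $\Z^3$ and $(1/2,1/2,1/2)$. The map $x\mapsto-x$ normalizes $\Gamma$.
\item Every non-trivial point stabilizer is $C_2$, $C_3$, $D_2$, or $D_3$. The points with stabilizer $D_3$ form the orbits of $p$ and $-p$. Those with stabilizer $D_2$ form the orbits of $q$ and $-q$.
\item The three axes of order two through $p$ are coplanar and are permuted by $\Gamma_p$. On one of them, $q$ and $q'$ are the points with non-cyclic stabilizer that are closest to $p$ on either side. The groups $\Gamma_q$ and $\Gamma_{q'}$ are of type $D_2$ and have the same linear parts.
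\item The orbit $L$ of the segment $[p,q]$ is the \textsl{Laves graph}. It is connected, so that $\Gamma=\langle\Gamma_p,\Gamma_q\rangle$. Its nodes are the points of $\Gamma p$, and there are eight of them in $T$. Three edges of length $\sqrt2/4$ meet at each node at angles of $120^\circ$. Non-adjacent nodes have distance at least $1/2$.
\item The group $G$ has three subgroups of index two. They correspond to $I2_13$, $P4_132$, and $P4_332$.
\end{enumerate}
A subgroup of index two contains all elements of order three. By (iv), $G$ is generated by $G_q$ and an element of order three. By symmetry, the same is true for $G_{-q}$. Thus a subgroup of index two has no point stabilizer $D_2$. Its linear parts include the rotation group of the tetrahedron.

The labyrinths of the gyroid are equivariant regular neighborhoods of $L$ and $-L$; see \cite{Schoen,GBW}. By the uniqueness of regular neighborhoods, every equivariant regular neighborhood of $L$ or $-L$ is gyroidal.

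We also use the following two results.

\begin{theorem}[W.~Meeks, L.~Simon, and S.-T.~Yau \cite{MSY}]\label{thm:MSY}
A compact, connected, orientable flat $3$-manifold whose boundary has non-negative mean curvature and is not totally geodesic is a handlebody.
\end{theorem}

\begin{theorem}[D.~McCullough, A.~Miller, and B.~Zimmermann \cite{MMZ}]\label{thm:MMZ}
Suppose that a group of order $12(g-1)$ acts effectively by orientation-preserving diffeomorphisms on a handlebody of genus $g\ge2$. Then the handlebody is an equivariant regular neighborhood of a graph whose quotient is a single edge with distinct ends. The stabilizers of the first end, the edge, and the second end are
\[
(D_2,C_2,D_3),\qquad(D_3,C_3,A_4),\qquad(D_4,C_4,S_4),\qquad\text{or}\qquad(D_5,C_5,A_5).
\]
\end{theorem}

By (ii), only the first alternative can occur in $T$.

\section{A variance estimate for stable CMC surfaces}\label{app:variance}

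Testing the stability inequality with powers of the second fundamental form goes back to R.~Schoen, L.~Simon, and S.-T.~Yau \cite{SSY}. Here we have to subtract the mean, and we need explicit constants. We use the notation and the normalization $\area(\Sigma)=1$ of Section \ref{sec:proof-euler}.

\begin{proposition}\label{prop:variance}
Let $\Sigma\subset T$ be a closed $G$-invariant constant mean curvature surface that satisfies \eqref{eq:stability}. Assume that $c=-2\pi\chi(\Sigma)>0$ and let $S=\int_\Sigma\kappa^2=c+\eta^2$. Then
\[
\int_\Sigma(\kappa^2-S)^2\le S\big(2c+\sqrt{5c^2+4c\eta^2}\big)\le S\Big((2+\sqrt5)\,c+\frac2{\sqrt5}\,\eta^2\Big)\le(2+\sqrt5)\,S^2.
\]
In particular, \eqref{eq:reverse} holds.
\end{proposition}

\begin{proof}
The Hopf differential is holomorphic, so $\Delta\log\kappa=2K$ where $\kappa>0$. It follows that $\Delta\kappa^2=4K\kappa^2+4|\nabla\kappa|^2$ almost everywhere. Since $\kappa^2$ is smooth,
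\[
\int_\Sigma|\nabla\kappa|^2=\int_\Sigma\kappa^4-\eta^2S.
\]
Let $\bar\kappa=\int_\Sigma\kappa$. We apply \eqref{eq:stability} with $u=\kappa-\bar\kappa$. Since $|h|^2=2\kappa^2+2\eta^2$, this gives
\[
\int_\Sigma\kappa^4-4\bar\kappa\int_\Sigma\kappa^3+2\bar\kappa^2S+\eta^2(3S-2\bar\kappa^2)\le0.
\]
Let $D^2=\int_\Sigma(\kappa^2-S)^2$. By the Cauchy--Schwarz inequality,
\[
\int_\Sigma\kappa^3\le\bar\kappa S+D\sqrt{S-\bar\kappa^2}.
\]
Choose $\beta\in[0,\pi]$ with $2\bar\kappa^2=S(1+\cos\beta)$, so that $2\bar\kappa\sqrt{S-\bar\kappa^2}=S\sin\beta$. Then
\[
D^2+2\eta^2S\le S(S+\eta^2)\cos\beta+2SD\sin\beta\le S\sqrt{(S+\eta^2)^2+4D^2}.
\]
Squaring, we find that $z=D^2/S$ satisfies $z^2-4cz-c(c+4\eta^2)\le0$. This proves the first estimate. The other two are elementary.
\end{proof}

\section{A comparison region}\label{app:competitor}

\begin{lemma}\label{lem:competitor}
For $0<v\le1/8$, we have
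\[
I(v)^{3/2}\le0.786+20\,v.
\]
In particular, $v_*<0.078$.
\end{lemma}

\begin{proof}
For $v\le0.077$, this follows from \eqref{eq:balls}. For larger $v$, we thicken the Laves graph by cones.

Let $\ell=\sqrt2/8$ and $R\in[0.105,0.135]$. For each of the $24$ half-edges of $L$ in $T$, choose orthonormal coordinates $(x,y,z)$ centered at its node so that the half-edge lies on the positive $x$-axis and the three edges at the node lie in $\{z=0\}$. Consider the arm
\[
\big\{\,|y|\le\sqrt3\,x,\quad x\le\ell,\quad\sqrt{y^2+z^2}\le R-x/4\,\big\}.
\]
The three arms at a node lie in the ball of radius $0.2$ about it. They also lie in $\{x\le\ell\}$, because $x\le0.1$ on the other two arms. By (iv) in Appendix \ref{app:group}, they are contained in the Voronoi cell of the node. The arms thus have disjoint interiors. They match along their flat faces and form a $G$-invariant region.

Let $r=R-\ell/4$ and $\varepsilon=1/(4\sqrt3)$. The conical face of an arm projects onto the region $r\le\varrho\le R/(1+\varepsilon|\cos\phi|)$ in polar coordinates of the $(y,z)$-plane. Its unit normal has $x$-component $1/\sqrt{17}$. Its tangent planes have distance $\rho=4R/\sqrt{17}$ from the node. The boundary area and the volume of our region are therefore
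\[
\mathcal A=24\sqrt{17}\,(2\iota R^2-\pi r^2)\qquad\text{and}\qquad\mathcal V=\frac{\rho\mathcal A}3+8\pi\ell r^2,
\]
where
\[
\iota=\int_0^{\pi/2}\frac{d\phi}{(1+\varepsilon\cos\phi)^2}=\frac{\arccos\varepsilon}{(1-\varepsilon^2)^{3/2}}-\frac\varepsilon{1-\varepsilon^2}=1.32429\ldots
\]
The function $\mathcal A$ is increasing and concave in $\rho$, and $d\mathcal V/d\rho=\mathcal A$. The values of $\mathcal V$ cover $[0.077,1/8]$. The slope
\[
\frac{d\mathcal A^{3/2}}{d\mathcal V}=\frac32\,\mathcal A^{-1/2}\,\frac{d\mathcal A}{d\rho}
\]
is decreasing. It lies in $(20,20.06)$ at $R=0.1057$ and in $(19.98,20)$ at $R=0.106$. Between these two values of $R$, the volume changes by less than $0.001$. At $R=0.106$, we have $\mathcal A=1.75731\ldots$, $\mathcal V=0.07720\ldots$, and $\mathcal A^{3/2}-20\,\mathcal V<0.7855$. It follows that $\mathcal A^{3/2}-20\,\mathcal V<0.786$ throughout.

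The last assertion follows since $12\sqrt{2\pi}\cdot0.078>0.786+20\cdot0.078$.
\end{proof}

\end{document}
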